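\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremC}{Theorem C}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{{\bf C}}
\newcommand{\B}{{\bf B}}
\newcommand{\Sn}{{\bf S}^n}
\newcommand{\D}{{\mathcal D}}
\DeclareMathOperator{\re}{Re}

\numberwithin{equation}{section}

\title[Carleson measures for $H_s^p(w)$: a short proof]{Carleson measures for weighted Hardy-Sobolev spaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give an elementary proof of the theorem of Cascante and Ortega that $H_s^p(w)$ and the nonisotropic potential space $K_s[L^p(w)]$ have the same Carleson measures when $w$ is an $A_p$ weight that is doubling of order $\tau<1+sp$. The proof treats all $1<p<+\infty$ at once and uses no capacities, nonlinear potentials or Littlewood-Paley theory.
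\end{abstract}
\maketitle

\section{Introduction}

Our aim is to give a short proof of the main theorem of \cite{CaOr}, which describes the Carleson measures for a weighted Hardy-Sobolev space on the unit ball $\B^n$ of $\C^n$ by means of a positive kernel.

Let $\sigma$ be the normalized Lebesgue measure on the unit sphere $\Sn$, and write $|E|=\sigma(E)$, $z\overline\zeta=\sum_i z_i\overline{\zeta_i}$ and $B(\zeta,t)=\{\eta\in\Sn;\,|1-\zeta\overline\eta|<t\}$. For $1<p<+\infty$, with conjugate exponent $p'$, and a weight $w$ on $\Sn$, put
$$v=w^{1-p'},\qquad W(E)=\int_Ew\,d\sigma,\qquad V(E)=\int_Ev\,d\sigma.$$
Then $w\in A_p$ means that $W(B)V(B)^{p-1}\leq C|B|^p$ for all balls $B$, and $w$ is doubling of order $\tau$ if $W(B(\zeta,2^kt))\leq C2^{k\tau}W(B(\zeta,t))$ for all $\zeta$, $t$ and $k\geq0$.

For $F$ holomorphic in $\B^n$ with homogeneous expansion $\sum_kF_k$, and $a$ real, let $(I+R)^aF=\sum_k(1+k)^aF_k$. With $F_r(z)=F(rz)$, the space $H_s^p(w)$ is defined by the norm
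$$\|F\|_{H_s^p(w)}=\sup_{0<r<1}\|(I+R)^sF_r\|_{L^p(w)}.$$
The potentials of a function $f$ on $\Sn$ and of a measure $\nu$ on $\B^n$ are
$$K_s(f)(z)=\int_{\Sn}\frac{f(\zeta)\,d\sigma(\zeta)}{|1-z\overline\zeta|^{n-s}},\qquad
K_s(\nu)(\zeta)=\int_{\B^n}\frac{d\nu(z)}{|1-z\overline\zeta|^{n-s}}.$$

For $w\equiv1$ and $n-sp<1$, the spaces $H_s^p$ and $K_s[L^p]$ have the same Carleson measures, by work of Ahern and Cohn \cite{AhCo} and of Cohn and Verbitsky \cite{CohVe1}, \cite{CohVe2}. Cascante and Ortega proved the following weighted theorem, which we quote under its original name.

\begin{theoremC}
Let $1<p<+\infty$, $s>0$, and let $w\in A_p$ be doubling of order $\tau<1+sp$. For a finite positive Borel measure $\mu$ on $\B^n$, each of these inequalities implies the other:

(i) $\|K_s(f)\|_{L^p(d\mu)}\leq C\|f\|_{L^p(w)}$ for all $f\in L^p(w)$.

(ii) $\|F\|_{L^p(d\mu)}\leq C\|F\|_{H_s^p(w)}$ for all $F\in H_s^p(w)$.
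\end{theoremC}

The difficult implication is (ii)$\Rightarrow$(i). Its proof in \cite{CaOr}, the only one we know in this generality, follows the scheme of \cite{CohVe1}. It replaces (i) by a capacitary condition, and tests (ii) on a nonlinear holomorphic potential of an extremal measure, with different potentials for $p<2$ and $p\geq2$. The estimate of their norms rests on an extension of the weighted Wolff inequality and on a theory of weighted Triebel-Lizorkin spaces, including the area function characterization of $H^p(w)$.

None of this is needed here. We test (ii) on finite linear combinations of explicit rational functions $\psi_Q$, one for each dyadic cube $Q$. They decay fast, so the norm of such a combination is controlled by the maximal function. Their real parts need not be positive. However, for a positive measure $\nu$, the integral $\re\int\psi_Q\,d\nu$ still controls the mass of $\nu$ over $Q$, unless $Q$ has a much heavier ancestor. The hypothesis $\tau<1+sp$ makes the total contribution of those exceptional cubes small enough to be absorbed. Apart from basic facts about the ball, the argument quotes only the existence of dyadic cubes and Muckenhoupt's maximal theorem.

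Several of the ideas have precedents. Kernels with positive real part underlie the papers cited above. They are combined with duality by Arcozzi, Rochberg and Sawyer, for Besov spaces of the disc in \cite{ArRoSa1} and for $p=2$ in the ball in \cite{ArRoSa2}. The device of discarding cubes with a much heavier ancestor is adapted from the ``domination from above'' that Jaye, Nazarov, Reguera and Tolsa \cite{JaNaReTo} use for Riesz transforms. Lemma \ref{decomposition} is a dual form of the Muckenhoupt-Wheeden inequality \cite{MuWh}, in the dyadic spirit of \cite{SaWh}, and the last step of Lemma \ref{bad} is the easy half of Wolff's inequality \cite{HeWo}. Both lemmas are proved in full.

Section 2 contains the estimates for potentials, and Section 3 the test functions and the proof of Theorem C. As in Section 3 of \cite{CaOr}, we take $0<s<n$. For $s\geq n$ both (i) and (ii) always hold; see the final remark.

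Throughout, $p,s,w,\tau$ are as in Theorem C, and we fix $\lambda$ with
\begin{equation}\label{lambda}
\tau-sp<\lambda<1.
\end{equation}
The notation $A\preceq B$ stands for $A\leq CB$ with $C$ depending only on $n,p,s,w,\tau,\lambda$, and $A\simeq B$ for $A\preceq B\preceq A$. In particular, these constants never depend on the parameters $\varepsilon$ and $\delta$ introduced below.

\section{Dyadic cubes and nonisotropic potentials}

We first list the standard facts that we use. The function $|1-z\overline y|^{1/2}$ satisfies the triangle inequality on $\overline\B^n$, and $|B(\zeta,t)|\simeq\min(t,1)^n$ (see \cite[Section 5.1]{Ru}). Also,
\begin{equation}\label{radial}
|1-rx|\simeq(1-r)+|1-x|,\qquad x\in\C,\ |x|\leq1,\ 0\leq r\leq1,
\end{equation}
because $|1-rx|$ is at least $1-r$ and differs from $|1-x|$ by at most $1-r$.

The spaces $L^p(w)$ and $L^{p'}(v)$ are dual under the pairing $\int fg\,d\sigma$. Since $w\in A_p$ and $v\in A_{p'}$, the maximal operator $Mf(\zeta)=\sup_{B\ni\zeta}|B|^{-1}\int_B|f|\,d\sigma$ is bounded on both of them. This is Muckenhoupt's theorem, proved for spaces of homogeneous type in \cite{Cal}; see also \cite{HyKa}.

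By \cite{Ch} and \cite[Theorem 2.2]{HyKa}, there are constants $0<\rho<1$ and $c_0,C_0>0$, and finite Borel partitions $\D_k$ of $\Sn$, $k\geq0$, each refining the preceding one, such that every $Q\in\D_k$ has a point $\zeta_Q$ with
\begin{equation}\label{cubes}
B(\zeta_Q,c_0\ell_Q)\subset Q\subset B(\zeta_Q,C_0\ell_Q),\qquad\text{where }\ell_Q=\rho^k.
\end{equation}
Enlarging $C_0$, we may take $\D_0=\{\Sn\}$. Cubes of different generations are regarded as different, and $P\supseteq Q$ means that $P$ is $Q$ or one of its ancestors. If $\zeta\in Q$ and $t\geq\ell_Q$, then $Q\cup B(\zeta,t)\subset B(\zeta,Ct)$, so that
\begin{equation}\label{average}
\int_{B(\zeta,t)}|f|\,d\sigma\preceq t^n\inf_QMf.
\end{equation}

To each cube we attach a box and an enlarged box,
\begin{align*}
T(Q)&=\{r\zeta;\ \zeta\in Q,\ 1-\ell_Q\leq r<1\},\\
T^*(Q)&=\{z\in\B^n;\ |1-z\overline\zeta|<2\ell_Q\text{ for some }\zeta\in Q\}.
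\end{align*}
The boxes $T(Q)$ of one generation are disjoint, $T(Q)\subset T^*(P)$ if $P\supseteq Q$, and $T^*(\Sn)=\B^n$. By the triangle inequality,
\begin{equation}\label{box}
|1-z\overline\eta|\preceq\ell_Q,\qquad z\in T^*(Q),\ \eta\in Q.
\end{equation}

The first lemma is all we need to know about fractional powers of $I+R$.

\begin{lemma}\label{fractional}
Let $0<a<b$ and $y\in\overline\B^n$. If $G$ is holomorphic in $\B^n$ and $|G(z)|\leq|1-z\overline y|^{-b}$, then $|(I+R)^{-a}G(z)|\leq C_{a,b}|1-z\overline y|^{a-b}$.
\end{lemma}
{\bf Proof of Lemma \ref{fractional}:}\par
Termwise integration gives
$$(I+R)^{-a}G(z)=\frac1{\Gamma(a)}\int_0^1\Big(\log\frac1r\Big)^{a-1}G(rz)\,dr.$$
Put $d=|1-z\overline y|\leq2$. By (\ref{radial}), $|G(rz)|\leq C(1-r+d)^{-b}$. So the integral over $(0,1/2)$ is bounded by a constant, and the one over $(1/2,1)$ by $C\int_0^\infty t^{a-1}(t+d)^{-b}dt=C'd^{a-b}$.\qed

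\medskip
Next we dominate a potential by a sum over boxes.

\begin{lemma}\label{decomposition}
For every $0\leq f\in L^p(w)$ there are numbers $a_Q\geq0$ such that
$$\sum_Qa_Q\chi_Q\leq Mf\quad\text{on }\Sn,\qquad K_s(f)\preceq\sum_Qa_Q\ell_Q^s\chi_{T(Q)}\quad\text{on }\B^n.$$
\end{lemma}
{\bf Proof of Lemma \ref{decomposition}:}\par
Let $m_Q=\inf_QMf<+\infty$. Put $a_Q=m_Q$ for the top cube, and $a_Q=m_Q-m_{Q'}\geq0$ if $Q$ has parent $Q'$. Then $\sum_{P\supseteq Q}a_P=m_Q$, which gives the first inequality.

Let $z=r\zeta$ with $\zeta\in\Sn$ and $\rho^{N+1}<1-r\leq\rho^N$. For $0\leq k\leq N$ let $Q_k$ be the cube of $\D_k$ that contains $\zeta$, so that $z\in T(Q_k)$. Given $\eta\in\Sn$, let $k\leq N$ be the largest index with $\eta\in B(\zeta,3\rho^k)$. Then $|1-z\overline\eta|\succeq\rho^k$ by (\ref{radial}). Hence, by (\ref{average}),
\begin{align*}
K_s(f)(z)&\preceq\sum_{k=0}^N\rho^{k(s-n)}\int_{B(\zeta,3\rho^k)}f\,d\sigma\preceq\sum_{k=0}^N\rho^{ks}m_{Q_k}\\
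&=\sum_{j=0}^Na_{Q_j}\sum_{k=j}^N\rho^{ks}\preceq\sum_{j=0}^Na_{Q_j}\rho^{js},
\end{align*}
which is the second inequality.\qed

\medskip
Let $\nu$ be a finite positive Borel measure on $\B^n$ and let $\varepsilon>0$. We call a cube $Q$ {\it good} if
\begin{equation}\label{gooddef}
\nu(T(Q))>\varepsilon\Big(\frac{\ell_Q}{\ell_P}\Big)^\lambda\nu(T^*(P))\qquad\text{for every }P\supseteq Q,
\end{equation}
and {\it bad} otherwise. The inequality $\lambda>\tau-sp$ implies that the bad cubes carry little of the energy of $\nu$.

\begin{lemma}\label{bad}
Let $\gamma_Q=W(Q)/\ell_Q^{sp}$. Then
$$\sum_{Q\ {\rm bad}}\gamma_Q^{1-p'}\nu(T(Q))^{p'}\preceq\varepsilon^{p'-1}\|K_s(\nu)\|_{L^{p'}(v)}^{p'}.$$
\end{lemma}
{\bf Proof of Lemma \ref{bad}:}\par
If $P\supseteq Q$, the doubling condition and (\ref{cubes}) give $\gamma_P\preceq(\ell_P/\ell_Q)^{\tau-sp}\gamma_Q$. Put $\theta=(\lambda-\tau+sp)(p'-1)>0$. If $Q$ is bad and $P$ violates (\ref{gooddef}), then
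$$\Big(\frac{\nu(T(Q))}{\gamma_Q}\Big)^{p'-1}\preceq\varepsilon^{p'-1}\Big(\frac{\ell_Q}{\ell_P}\Big)^\theta\Big(\frac{\nu(T^*(P))}{\gamma_P}\Big)^{p'-1}.$$
Multiply by $\nu(T(Q))$ and sum. Since the boxes of each generation are disjoint, $\sum_{Q\subseteq P}(\ell_Q/\ell_P)^\theta\nu(T(Q))\leq\sum_{j\geq0}\rho^{j\theta}\nu(T^*(P))$, and we obtain
$$\sum_{Q\ {\rm bad}}\gamma_Q^{1-p'}\nu(T(Q))^{p'}\preceq\varepsilon^{p'-1}\sum_P\gamma_P^{1-p'}\nu(T^*(P))^{p'}.$$
By H\"older's inequality $|P|^{p'}\leq W(P)^{p'-1}V(P)$, so $\gamma_P^{1-p'}\preceq\ell_P^{(s-n)p'}V(P)$. The last sum is therefore at most a constant times
$$\int_{\Sn}\sum_P\big(\ell_P^{s-n}\nu(T^*(P))\chi_P\big)^{p'}v\,d\sigma\leq\int_{\Sn}\Big(\sum_P\ell_P^{s-n}\nu(T^*(P))\chi_P\Big)^{p'}v\,d\sigma.$$
Finally, (\ref{box}) and a geometric series give $\sum_{P\ni\eta}\ell_P^{s-n}\chi_{T^*(P)}(z)\preceq|1-z\overline\eta|^{s-n}$. Integrating against $d\nu(z)$, we get $\sum_P\ell_P^{s-n}\nu(T^*(P))\chi_P\preceq K_s(\nu)$.\qed

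\section{Holomorphic test functions and Carleson measures}

For a cube $Q$ and $0<\delta<1$, let $z_Q=(1-\ell_Q)\zeta_Q$ and
$$u_Q(z)=\frac{1-z\overline{z_Q}}{\ell_Q},\qquad\psi_Q=\frac1{u_Q\,(1+\delta u_Q)^n}.$$
Since $|z_Q|=1-\ell_Q$, and by (\ref{radial}), we have on $\overline\B^n$
\begin{equation}\label{u}
\re u_Q\geq1,\qquad|u_Q(z)|\simeq1+\frac{|1-z\overline{\zeta_Q}|}{\ell_Q}.
\end{equation}
The factor $1/u_Q$ has positive real part. The other factor supplies the decay needed for the following norm estimate.

\begin{lemma}\label{norm}
For any finitely many numbers $a_Q\geq0$,
$$\Big\|\sum_Qa_Q\ell_Q^s\psi_Q\Big\|_{H_s^p(w)}\preceq\delta^{-n}\Big\|\sum_Qa_Q\chi_Q\Big\|_{L^p(w)}.$$
\end{lemma}
{\bf Proof of Lemma \ref{norm}:}\par
In terms of $x=z\overline{z_Q}$, we have $\psi_Q=\ell_Q^{n+1}(1-x)^{-1}(\ell_Q+\delta(1-x))^{-n}$, and $R$ acts as $x\,d/dx$. Since $|\ell_Q+\delta(1-x)|\geq\delta|1-x|$ and $|x|\leq1$, Leibniz's rule gives
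$$|(I+R)^n\psi_Q(z)|\preceq\delta^{-n}\ell_Q^{n+1}|1-z\overline{z_Q}|^{-2n-1}.$$
Lemma \ref{fractional} with $a=n-s$ turns this into $\ell_Q^s|(I+R)^s\psi_Q|\preceq\delta^{-n}|u_Q|^{-n-1-s}$. By (\ref{u}) and (\ref{radial}), for $0<r<1$ and $\eta\in\Sn$,
$$\ell_Q^s|(I+R)^s\psi_Q(r\eta)|\preceq\delta^{-n}h_Q(\eta),\qquad h_Q=\sum_{j\geq0}2^{-j(n+1)}\chi_{B(\zeta_Q,2^j\ell_Q)}.$$
If $g\geq0$, then $\int h_Qg\,d\sigma\preceq\ell_Q^n\inf_QMg\preceq\int_QMg\,d\sigma$ by (\ref{average}). Thus
$$\int_{\Sn}\sum_Qa_Qh_Q\,g\,d\sigma\preceq\int_{\Sn}\sum_Qa_Q\chi_Q\,Mg\,d\sigma\preceq\Big\|\sum_Qa_Q\chi_Q\Big\|_{L^p(w)}\|g\|_{L^{p'}(v)},$$
and the lemma follows by duality.\qed

\medskip
The inequality $\lambda<1$ implies that, for a good cube, the second factor does not destroy the positivity of the first.

\begin{lemma}\label{good}
For every $\varepsilon>0$ there is $0<\delta<1$, independent of $\nu$, such that every good cube $Q$ satisfies
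$$\nu(T(Q))\preceq\re\int_{\B^n}\psi_Q\,d\nu.$$
\end{lemma}
{\bf Proof of Lemma \ref{good}:}\par
By (\ref{u}) and (\ref{box}), $\re(1/u_Q)\geq|u_Q|^{-2}\geq c\chi_{T(Q)}$ on $\B^n$, with $c=c(n)>0$. The inequality $|1-x^n|\leq n|1-x|$ for $|x|\leq1$, applied to $x=(1+\delta u_Q)^{-1}$, gives
$$\Big|\psi_Q-\frac1{u_Q}\Big|\leq\frac{n\delta}{|1+\delta u_Q|}\leq n\min\Big(\delta,\frac1{|u_Q|}\Big).$$
Given $z\in\B^n$, let $P\supseteq Q$ be the cube with the least $\ell_P$ such that $z\in T^*(P)$. We claim that $|u_Q(z)|\succeq\ell_P/\ell_Q$. This is clear if $P=Q$. Otherwise $z$ lies outside the enlarged box of the child of $P$ that contains $\zeta_Q$. Then $|1-z\overline{\zeta_Q}|\geq2\rho\ell_P$, and the claim follows from (\ref{u}). Using (\ref{gooddef}), we deduce that
\begin{align*}
\int_{\B^n}\Big|\psi_Q-\frac1{u_Q}\Big|\,d\nu&\preceq\sum_{P\supseteq Q}\min\Big(\delta,\frac{\ell_Q}{\ell_P}\Big)\nu(T^*(P))\\
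&\leq\frac{\nu(T(Q))}\varepsilon\sum_{j\geq0}\min(\delta,\rho^j)\rho^{-j\lambda}.
\end{align*}
As $\lambda<1$, the last series tends to $0$ with $\delta$, by dominated convergence. So for $\delta$ small the left side is at most $\frac c2\nu(T(Q))$, and then $\re\int\psi_Q\,d\nu\geq\frac c2\nu(T(Q))$.\qed

\medskip
We can now bound the potential of a positive measure by its norm as a functional on $H_s^p(w)$.

\begin{proposition}\label{dual}
Let $\nu$ be a finite positive Borel measure with compact support in $\B^n$, and let $\|\nu\|_*=\sup\{|\int F\,d\nu|;\ \|F\|_{H_s^p(w)}\leq1\}$. Then
$$\|K_s(\nu)\|_{L^{p'}(v)}\preceq\|\nu\|_*.$$
\end{proposition}
{\bf Proof of Proposition \ref{dual}:}\par
Let $\varepsilon>0$, and take $\delta$ from Lemma \ref{good}. Let $f\geq0$ with $\|f\|_{L^p(w)}\leq1$, and take $a_Q$ from Lemma \ref{decomposition}. Then $\|\sum_Qa_Q\chi_Q\|_{L^p(w)}\preceq1$ by the maximal theorem, and
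$$\int_{\Sn}fK_s(\nu)\,d\sigma=\int_{\B^n}K_s(f)\,d\nu\preceq\sum_Qa_Q\ell_Q^s\,\nu(T(Q)).$$
There are finitely many good cubes, since their boxes meet the support of $\nu$. Lemmas \ref{good} and \ref{norm} give
$$\sum_{Q\ {\rm good}}a_Q\ell_Q^s\,\nu(T(Q))\preceq\re\int_{\B^n}\sum_{Q\ {\rm good}}a_Q\ell_Q^s\psi_Q\,d\nu\preceq\delta^{-n}\|\nu\|_*.$$
Since $\sum_Qa_Q^pW(Q)\leq\|\sum_Qa_Q\chi_Q\|_{L^p(w)}^p\preceq1$, H\"older's inequality and Lemma \ref{bad} give
\begin{align*}
\sum_{Q\ {\rm bad}}a_Q\ell_Q^s\,\nu(T(Q))&\leq\Big(\sum_Qa_Q^pW(Q)\Big)^{1/p}\Big(\sum_{Q\ {\rm bad}}\gamma_Q^{1-p'}\nu(T(Q))^{p'}\Big)^{1/p'}\\
&\preceq\varepsilon^{1/p}\|K_s(\nu)\|_{L^{p'}(v)}.
\end{align*}
Taking the supremum over $f$, we obtain
$$\|K_s(\nu)\|_{L^{p'}(v)}\leq C\delta^{-n}\|\nu\|_*+C\varepsilon^{1/p}\|K_s(\nu)\|_{L^{p'}(v)},$$
with $C$ independent of $\varepsilon$, $\delta$ and $\nu$. The left side is finite, because $K_s(\nu)$ is bounded and $v$ is integrable. It remains to choose $\varepsilon$ so that $C\varepsilon^{1/p}=1/2$.\qed

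\medskip
\noindent{\bf Proof of Theorem C:}\par
Assume (i). Let $F\in H_s^p(w)$, $G=(I+R)^sF$ and $0<r<1$. Apply $(I+R)^{-s}$ to the Cauchy formula $G_r(z)=\int_{\Sn}G_r(\zeta)(1-z\overline\zeta)^{-n}d\sigma(\zeta)$. By Lemma \ref{fractional} with $a=s$ and $b=n$,
\begin{equation}\label{cauchy}
|F_r(z)|\preceq K_s(|G_r|)(z),\qquad z\in\B^n.
\end{equation}
Hence $\|F_r\|_{L^p(d\mu)}\leq C\|G_r\|_{L^p(w)}\leq C\|F\|_{H_s^p(w)}$, and Fatou's lemma gives (ii).

Assume (ii), with constant $C_\mu$. Let $g\geq0$ be a bounded Borel function with compact support in $\B^n$ and $\|g\|_{L^{p'}(d\mu)}\leq1$, and let $d\nu=g\,d\mu$. H\"older's inequality and (ii) give $\|\nu\|_*\leq C_\mu$. By Proposition \ref{dual},
$$\int_{\B^n}K_s(|f|)\,g\,d\mu=\int_{\Sn}|f|\,K_s(\nu)\,d\sigma\preceq C_\mu\|f\|_{L^p(w)}.$$
The supremum over $g$ gives (i).\qed

\medskip
\noindent{\bf Remark:} If $s\geq n$, both (i) and (ii) hold for every finite $\mu$. For (i), the kernel of $K_s$ is bounded and $L^p(w)\subset L^1(d\sigma)$. For (ii), let $\beta>0$ and use Lemma \ref{fractional} with $a=s$ and $b=s+\beta>n$. This gives (\ref{cauchy}) with the kernel $|1-z\overline\zeta|^{-\beta}$. By the reverse H\"older inequality \cite{Cal}, $v\in L^{1+\kappa}(d\sigma)$ for some $\kappa>0$. So for small $\beta$ these kernels are bounded in $L^{p'}(v)$ uniformly in $z$, and $\sup_{\B^n}|F|\preceq\|F\|_{H_s^p(w)}$.

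\begin{thebibliography}{JaNaReTo}

\bibitem[{\bf AhCo}]{AhCo} P. Ahern and W.S. Cohn, {\it Exceptional sets for Hardy Sobolev functions, $p>1$}, Indiana Univ. Math. J. {\bf 38} (1989), 417--453.

\bibitem[{\bf ArRoSa1}]{ArRoSa1} N. Arcozzi, R. Rochberg and E. Sawyer, {\it The characterization of the Carleson measures for analytic Besov spaces: a simple proof}, arXiv:0706.1936.

\bibitem[{\bf ArRoSa2}]{ArRoSa2} N. Arcozzi, R. Rochberg and E. Sawyer, {\it Carleson measures for the Drury-Arveson Hardy space and other Besov-Sobolev spaces on complex balls}, Adv. Math. {\bf 218} (2008), 1107--1180.

\bibitem[{\bf Cal}]{Cal} A.P. Calder\'on, {\it Inequalities for the maximal function relative to a metric}, Studia Math. {\bf 57} (1976), 297--306.

\bibitem[{\bf CaOr}]{CaOr} C. Cascante and J.M. Ortega, {\it Carleson measures for weighted Hardy-Sobolev spaces}, Nagoya Math. J. {\bf 186} (2007), 29--68; arXiv:math/0611379.

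\bibitem[{\bf Ch}]{Ch} M. Christ, {\it A $T(b)$ theorem with remarks on analytic capacity and the Cauchy integral}, Colloq. Math. {\bf 60/61} (1990), 601--628.

\bibitem[{\bf CohVe1}]{CohVe1} W.S. Cohn and I.E. Verbitsky, {\it Trace inequalities for Hardy-Sobolev functions in the unit ball of $\C^n$}, Indiana Univ. Math. J. {\bf 43} (1994), 1079--1097.

\bibitem[{\bf CohVe2}]{CohVe2} W.S. Cohn and I.E. Verbitsky, {\it Non-linear potential theory on the ball, with applications to exceptional and boundary interpolation sets}, Michigan Math. J. {\bf 42} (1995), 79--97.

\bibitem[{\bf HeWo}]{HeWo} L.I. Hedberg and Th.H. Wolff, {\it Thin sets in nonlinear potential theory}, Ann. Inst. Fourier (Grenoble) {\bf 33} (1983), 161--187.

\bibitem[{\bf HyKa}]{HyKa} T. Hyt\"onen and A. Kairema, {\it Systems of dyadic cubes in a doubling metric space}, Colloq. Math. {\bf 126} (2012), 1--33.

\bibitem[{\bf JaNaReTo}]{JaNaReTo} B. Jaye, F. Nazarov, M.C. Reguera and X. Tolsa, {\it The Riesz transform of codimension smaller than one and the Wolff energy}, arXiv:1602.02821.

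\bibitem[{\bf MuWh}]{MuWh} B. Muckenhoupt and R.L. Wheeden, {\it Weighted norm inequalities for fractional integrals}, Trans. Amer. Math. Soc. {\bf 192} (1974), 261--274.

\bibitem[{\bf Ru}]{Ru} W. Rudin, {\it Function Theory in the Unit Ball of $\C^n$}, Springer, New York, 1980.

\bibitem[{\bf SaWh}]{SaWh} E. Sawyer and R.L. Wheeden, {\it Weighted inequalities for fractional integrals on Euclidean and homogeneous spaces}, Amer. J. Math. {\bf 114} (1992), 813--874.

\end{thebibliography}
\end{document}
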